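\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\RR}{\mathbf{R}}

\begin{document}

\title{Quantum corridors in real time:\\ sharp limits and an exactly solved model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A continuous measurement with a finite resolution of time can be described by a restricted path integral (RPI) containing a form-factor. We determine which readouts can exist while such a measurement is still in progress. For one observable and a stationary Gaussian medium, the information available at a given instant is found exactly. It vanishes unless the noise spectrum satisfies the Paley--Wiener condition, and otherwise the best corridor has a minimum-phase form-factor. For any medium with a finite resolution, Gaussian or not, a readout that keeps every system pure carries no information. For stationary Gaussian media we obtain a necessary and sufficient condition for pure-state trajectories. The oscillator model of position monitoring is then put exactly into RPI form. Its best corridor has half the strength suggested by its decoherence rate.
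\end{abstract}

\section{Introduction}

Continuous quantum measurements are studied either through models of the measuring medium \cite{FV,KMN} or through phenomenological schemes. In the restricted-path-integral (RPI) scheme \cite{RPI}, each readout $[a]$ selects a corridor of paths. Mensky \cite{M97} allowed for a finite resolution of time by giving a path $x(t)$ of the measured observable the weight
\begin{equation}
w_{[a]}[x]=\exp\Big[-\kappa\int\big(a(t)-\la x\ra_t\big)^2\dd t\Big],
\qquad \la x\ra_t=\int\Pi_t(t')\,x(t')\,\dd t'.
\label{Mw}
\end{equation}
Integration over the readouts gives the influence functional
\begin{equation}
W[x,y]=\exp\Big[-\frac{\kappa}{2}\int\big(\la x\ra_t-\la y\ra_t\big)^2\dd t\Big].
\label{MW}
\end{equation}
He recovered this functional approximately from a medium of oscillators, and argued that it leads to no differential equation. That comparison is non-selective. It fixes only the modulus of the Fourier transform of the form-factor $\Pi_t$, and does not tell whether $a(t)$ can be read from the medium, or when.

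These questions were later taken up in the theory of non-Markovian quantum trajectories. Gaussian influence functionals can be unravelled into pure states \cite{unravel}. A proposal to read such an unravelling in real time \cite{D08} was refuted by Wiseman and Gambetta \cite{WG}. Kr\"onke and Strunz \cite{KS} found a necessary condition for one particular stochastic equation to be measurable. Known sufficient conditions include classical noise \cite{BPP} and a $\delta$-function constraint on the noise correlations \cite{MSL}; see also \cite{BBS}. Di\'osi \cite{D12}, following \cite{JCW}, constructed a retarded readout, assuming that the correlation function of the medium has a causal factor. A recent review \cite{SP} lists the general condition for measurable trajectories as unknown.

We shall answer these questions in the form natural to the RPI approach: the medium is specified by its influence functional, and the readout must work for every system. The readout is otherwise arbitrary. It may be adaptive, non-Gaussian or of counting type. Section~\ref{s:real} gives the exact limit on the information available at a given time from a Gaussian medium, and the best corridor. Section~\ref{s:pure} gives necessary and sufficient conditions for pure-state trajectories, first for arbitrary media with a finite resolution and then for stationary Gaussian media with bounded spectrum.

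Section~\ref{s:model} returns to the model of \cite{M97}. We compare it with the RPI description at the selective level, keeping its dissipation and making no expansion in the displacement of the particle.

\section{Corridors and readouts}
\label{s:def}

We put $\hbar=1$. The system is coupled to the medium through observables $A=(A_1,\dots,A_n)$; a non-Hermitian coupling counts as two. A \emph{path} is an $\mathbb R^n$-valued step function with compact support. A function \emph{precedes} $t$ if it vanishes after $t$, and \emph{follows} $t$ if it vanishes before $t$. By $x_t$ we denote the path equal to $x$ before $t$ and to zero afterwards.

An interaction $A\cdot B(t)$ has the influence functional \cite{FV}
\[
W[x,y]=\la\Om_y|\Om_x\ra,\qquad
\Om_x=\mathrm T\exp\Big[-i\int x\cdot B\,\dd t\Big]\Om_0 ,
\]
where $\Om_0$ is the initial state of the medium, purified if necessary. Thus $W$ is a positive-definite kernel with $W[x,x]=1$.

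Let $\F$ be a $\sigma$-algebra of sets of readouts, and let the increasing $\sigma$-algebras $\F_t\subset\F$ contain the events decided by time $t$. A \emph{monitoring} of the medium is a family of positive-definite kernels $W_E$, countably additive in $E\in\F$ and with total $W$, such that
\begin{equation}
W_E[x+v,y+v]=W_E[x,y]
\quad\text{if $E\in\F_t$, $x,y$ precede $t$, and $v$ follows $t$.}
\label{causal}
\end{equation}
To see why this is required, take a test system with $A(t)=\sum_jx_j(t)|j\ra\la j|$. Selecting the event $E$ multiplies its density matrix entrywise by $W_E[x_j,x_{j'}]$. If all the $x_j$ coincide after $t$, the later interaction acts on the medium alone. It cannot change the joint state of the system and the record already made. This is the usual causality condition \cite{causality}. The distribution of readouts for the path $x$ is $P_x(E)=W_E[x,x]$, and (\ref{causal}) gives
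\begin{equation}
P_x=P_{x_t}\quad\text{on }\F_t .
\label{diag}
\end{equation}

The kernel $W_{E\cap E'}[x,y]$ is positive definite in the pairs $(E,x)$, $(E',y)$, as one sees by passing to a common partition. The Kolmogorov--Naimark construction therefore gives a Hilbert space containing the vectors $\Om_x$, and a projection-valued measure $Q$, with
\begin{equation}
W_E[x,y]=\la\Om_y|Q(E)|\Om_x\ra .
\label{rep}
\end{equation}
We write $\phi(Q)=\int\phi\,\dd Q$.

To describe Gaussian media, let $(u,v)=\int u\cdot v\,\dd t$ and $\hat u(\om)=\int u\,e^{i\om t}\dd t$. A \emph{filter} is a matrix function $p(\om)$ whose entries satisfy $p(-\om)=p(\om)^*$. It acts on $u$ by multiplying $\hat u$. We call it \emph{causal} if $p/(\om+i)$ belongs to the Hardy space $H^2$ of the upper half-plane. Then $pv$ follows $t$ whenever the path $v$ does. A \emph{stationary Gaussian medium} has
\begin{equation}
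W[x,y]=\exp\Big[-\tfrac12\big(x-y,S(x-y)\big)-i\big(x-y,\chi(x+y)\big)\Big].
\label{gauss}
\end{equation}
The noise spectrum $S$ is a Hermitian filter, assumed bounded throughout. The response $\chi$ is a causal filter, and $C=S+i(\chi-\chi^\dagger)\ge0$ is the spectrum of $\la B(t)B(0)\ra$. Eq.~(\ref{MW}) is the case $n=1$, $\chi=0$.

Put $b(u)=C^{1/2}\hat u\in L^2(\dd\om/2\pi)$, so that
\begin{equation}
\la b(u)|b(v)\ra=(u,Sv)+i\big[(u,\chi v)-(v,\chi u)\big].
\label{gram}
\end{equation}
With $D$ the displacement operator in Fock space, (\ref{gauss}) is the Gram kernel of the coherent states
\begin{equation}
\Om_x=V_x|0\ra,\qquad V_x=e^{-i(x,\chi x)}D(b(x)).
\label{coh}
\end{equation}
The Weyl relations give $V_{x+v}=V_vV_x$ if $x$ precedes and $v$ follows some $t$. A Gram kernel determines its vectors up to an isometry. In any representation (\ref{rep}) we may therefore treat the $\Om_x$ as these coherent states, and identify $b(u)$ with $\dd\Om_{\epsilon u}/\dd\epsilon$ at $\epsilon=0$.

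We shall need one family of monitorings. It consists of Gaussian unravellings in the sense of \cite{unravel}, that is, of corridors supplied with a phase as in \cite{MS}. Let $p$ and $g$ be bounded filters, with $p$ causal, such that
\begin{equation}
p^\dagger p+g^\dagger g\le S,\qquad G=g^\dagger p-\chi\ \text{ is Hermitian.}
\label{pg}
\end{equation}
Let $I$ be a real white noise, $\EE\,I(u)I(v)=(u,v)$. Let $\zeta$ be an independent centred real Gaussian noise with spectrum $S-p^\dagger p-g^\dagger g$. Let $\F_t$ be generated by $I(u)$ and $\zeta(u)$ with $u$ preceding $t$. Define $W_E[x,y]=\EE\,1_E\,w[x]\,w[y]^*$, where
\begin{equation}
w[x]=\exp\big[I(px)-\|px\|^2-iI(gx)-i\zeta(x)+i(x,Gx)\big].
\label{w}
\end{equation}
With $x_\pm=x\pm y$, the Gaussian average of $w[x]w[y]^*$ has the exponent
\[
\tfrac12\|px_+\|^2-\|px\|^2-\|py\|^2
-\tfrac12\big(x_-,(S-p^\dagger p)x_-\big)-i(gx_-,px_+)+i(x_-,Gx_+).
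\]
The first three terms add up to $-\frac12\|px_-\|^2$, so the average is exactly (\ref{gauss}).

To check (\ref{causal}), let $x,y$ precede and $v$ follow $t$. Then $(x,\chi v)=0$, and hence
\[
w[x+v]=w[v]\,w[x]\,e^{-2(px,pv)+2i(gx,pv)}=w[v]\cdot w[x]\big|_{I\to I-2pv}.
\]
The Cameron--Martin formula reads $\EE\,|w[v]|^2\Phi(I)=\EE\,\Phi(I+2pv)$. It gives
\[
W_E[x+v,y+v]=\EE\,1_E(I+2pv,\zeta)\,w[x]\,w[y]^* .
\]
Since $pv$ follows $t$, the shift leaves $E\in\F_t$ unchanged. Thus (\ref{w}) defines a monitoring.

The same formula shows that under $P_x$ the signal $I$ is a white noise shifted by $2px$. The formal density of $a=I/2$ is then the square of $\exp[-\int(a-px)^2\dd t]$. This is the weight (\ref{Mw}), with $\sqrt\kappa$ absorbed in $a$ and $p$. For a bounded causal $p$, we say that a monitoring \emph{realizes the corridor} $p$ if its readout includes a signal with this law, adapted to $\F_t$.

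\section{Corridors readable in real time}
\label{s:real}

How well the record up to time $t$ distinguishes two paths is measured by the Bhattacharyya overlap
\[
O_t[x,y]=\inf\sum_j\sqrt{P_x(E_j)P_y(E_j)} ,
\]
the infimum being over finite partitions in $\F_t$. It equals 1 exactly when $P_x=P_y$ on $\F_t$. Two Gaussian laws of unit covariance whose means are a distance $2d$ apart have overlap $e^{-d^2/2}$. With $u=x-y$, the signal of a corridor $p$ therefore gives the overlap
\begin{equation}
\exp\Big[-\frac12\int_{-\infty}^t(pu)^2\,\dd t'\Big].
\label{Op}
\end{equation}

Information that has been read cannot be erased by a later motion of the system. This idea was used in \cite{DKSW} to find the irrevocable decoherence near a black hole. Here it bounds every monitoring. By (\ref{diag}) and the Cauchy--Schwarz inequality for the kernels $W_{E_j}$,
\[
O_t[x,y]=O_t[x+v,y]\ge|W[x+v,y]|
\]
for every path $v$ that follows $t$. For the medium (\ref{gauss}) this gives
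\begin{equation}
O_t[x,y]\ge e^{-d_t^2/2},\qquad
d_t^2=\inf_{v\text{ follows }t}\big(u+v,S(u+v)\big).
\label{bound}
\end{equation}

The bound is attained. For the real scalar product $\re\la\cdot|\cdot\ra$, the number $d_t$ is the distance from $b(u)$ to the real subspace formed by the vectors $b(v)$. If $d_t>0$, there is consequently a unit vector $e$ with $\re\la e|b(u)\ra=d_t$ and $\re\la e|b(v)\ra=0$ for all such $v$. Let $X$ be the sum of the creation and annihilation operators of the mode $e$. It commutes with these $V_v$, so reading $X$ at time $t$ is a monitoring. In the state $\Om_x$ the result is Gaussian, with unit variance and mean $2\re\la e|b(x)\ra$. This gives equality in (\ref{bound}).

Let us compute $d_t$ for $n=1$. This is the classical prediction problem of Szeg\H o and Krein, and the answer depends on the Paley--Wiener condition
\begin{equation}
\int\frac{\ln S(\om)}{1+\om^2}\,\dd\om>-\infty .
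\label{PW}
\end{equation}
We use two facts about Hardy spaces \cite{Hardy}.
\begin{itemize}
\item[(H1)] If a nonzero square-integrable function vanishes on a half-line, its Fourier transform $\Phi$ satisfies $\int\ln|\Phi|\,(1+\om^2)^{-1}\dd\om>-\infty$.
\item[(H2)] Under (\ref{PW}) the outer, or minimum-phase, function
\begin{equation}
h(z)=\exp\Big[\frac1{2\pi i}\int\Big(\frac1{\om-z}-\frac{\om}{1+\om^2}\Big)\ln S(\om)\,\dd\om\Big],
\quad \im z>0,
\label{outer}
\end{equation}
has as its boundary value a bounded causal filter with $|h|^2=S$, and $hH^2$ is dense in $H^2$.
\end{itemize}
If (\ref{PW}) holds, then $d_t=\inf\|hu+hv\|$, and by (H2) the functions $hv$ are dense in $L^2(t,\infty)$. Therefore
\begin{equation}
d_t^2=\int_{-\infty}^t(hu)^2\,\dd t'.
\label{dt}
\end{equation}
Suppose that (\ref{PW}) fails, and let $\Phi\in L^2$ be orthogonal to all the $\sqrt S\,\hat v$. Then $\sqrt S\,\Phi$ is the transform of a function that precedes $t$. Since $\ln|\Phi|\le|\Phi|$, its logarithmic integral is $-\infty$, and (H1) gives $\sqrt S\,\Phi=0$. Hence $\sqrt S\,\hat u$ lies in the closed complex span of the $\sqrt S\,\hat v$. Taking real parts in the time domain, we find $d_t=0$.

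The observable $X$ was chosen for one pair of paths and one instant. A corridor has to serve all of them at once, and this costs something when the medium is dissipative. Let a monitoring realize the corridor $p$. Identify the vectors $\phi(Q)\Om_0$, where $\phi$ is a function of the signal $I$, with the functions $\phi\in L^2(P_0)$. Let $J(u)$ be the projection of $b(u)$ on this subspace. For an event $E$ determined by $I$, differentiate $P_{\epsilon u}(E)$ at $\epsilon=0$, once by (\ref{rep}) and once by the Cameron--Martin formula:
\[
2\int_E\re J(u)\,\dd P_0=2\int_EI(pu)\,\dd P_0 .
\]
So $\re J(u)=I(pu)$. Extend $b$, $J$ and $I$ linearly to complex $u$. Then $2I(pu)=J(u)+J(u^*)^*$, and consequently
\[
2\|pu\|\le\|b(u)\|+\|b(u^*)\| .
\]
All multipliers here are bounded, so the inequality extends to $u\in L^2$. Take for $\hat u$ the normalized indicator of an interval shrinking to $\om$. We obtain $2|p(\om)|\le\sqrt{C(\om)}+\sqrt{C(-\om)}$ almost everywhere. Since $C(\pm\om)=S\mp2\im\chi$, this means
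\begin{equation}
|p|^2\le S_{\rm c}=\tfrac12\Big(S+\sqrt{S^2-4(\im\chi)^2}\Big),
\qquad \tfrac12S\le S_{\rm c}\le S .
\label{Sc}
\end{equation}
Frequency-by-frequency bounds of this kind are known for linear detectors and in waveform estimation \cite{noise}.

The bound (\ref{Sc}) can be reached in real time. If $S$ satisfies (\ref{PW}), so does $S_{\rm c}$. Let $h_{\rm c}$ be its outer factor, and put
\begin{equation}
p=h_{\rm c},\qquad g^*=i\,\im\chi/h_{\rm c}.
\label{best}
\end{equation}
Then $|p|^2+|g|^2=S_{\rm c}+(\im\chi)^2/S_{\rm c}=S$ and $G=-\re\chi$. So (\ref{pg}) holds, with $\zeta=0$. For any other realizable corridor $p$, causality, (\ref{Sc}) and (H2) give
\[
\int_{-\infty}^t(pu)^2\dd t'\le\inf_v\|p(u+v)\|^2\le\inf_v\|h_{\rm c}(u+v)\|^2
=\int_{-\infty}^t(h_{\rm c}u)^2\dd t'.
\]
The last infimum is at least $d_t^2/2$ because $S_{\rm c}\ge S/2$. We have proved the following.

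\begin{theorem}\label{t:real}
Let one observable be coupled to a stationary Gaussian medium.
\begin{itemize}
\item[(a)] If (\ref{PW}) fails, then for every monitoring and every $t$ the distribution of the record up to time $t$ is independent of the path.
\item[(b)] If (\ref{PW}) holds, the least value of $O_t[x,y]$ over all monitorings is (\ref{Op}) with $p=h$.
\item[(c)] If (\ref{PW}) holds, the corridor $h_{\rm c}$ is realizable. No realizable corridor gives a smaller overlap for any $x,y,t$. Its exponent is at least half of that in (b), and equals it if $\im\chi=0$.
\end{itemize}
\end{theorem}

For the functional (\ref{MW}), the minimum-phase form-factor is thus optimal among all monitorings, for all paths and times at once. For example, $S=\kappa/(1+\om^2\tau^2)$ has $h=\sqrt\kappa/(1-i\om\tau)$. Two paths that separate by $\Delta$ at time zero then have
\[
d_t^2=\kappa\Delta^2\int_0^t\big(1-e^{-t'/\tau}\big)^2\dd t'.
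\]
At short times this is $\kappa\Delta^2t^3/3\tau^2$, whereas the decoherence is governed by $(u_t,Su_t)\simeq\kappa\Delta^2t^2/2\tau$. A Gaussian or band-limited form-factor violates (\ref{PW}), and no apparatus with that influence functional can report anything about the path while it runs.

\begin{remark}\rm
Part (a) assumes that $W$ is reproduced exactly and that the interaction may be continued. A weak additional noise restores a readout, but with a delay. Define the mean delay of $h$ as the limit of $\lambda^{-1}\ln[\sqrt{S(0)}/h(i\lambda)]$ for $\lambda\downarrow0$. If $S\le S(0)$, then (\ref{outer}) and monotone convergence give Bode's expression $(2\pi)^{-1}\int\om^{-2}\ln[S(0)/S]\,\dd\om$. For $S=\kappa\max(e^{-\om^2\tau^2},\epsilon)$ it equals $(2\tau/\pi)\sqrt{\ln(1/\epsilon)}$, which diverges as $\epsilon\to0$.
\end{remark}

\section{Pure states under continuous reading}
\label{s:pure}

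Call a monitoring \emph{pure} if for every $t$ there are a measure $\mu_t$ on $\F_t$ and functions $w_t[x]\in L^2(\F_t,\mu_t)$ such that
\begin{equation}
W_E[x,y]=\int_Ew_t[x]\,w_t[y]^*\,\dd\mu_t
\quad\text{if $E\in\F_t$ and $x,y$ precede $t$.}
\label{pure}
\end{equation}
The evolution up to $t$, conditioned on the record up to $t$, is then a single RPI with a complex weight, whatever the Hamiltonian of the system. This rank-one form is also what is needed to keep all test systems pure.

Let $\Hs_t$ be the closed span of the $\Om_x$ with $x$ preceding $t$, and fix a path $z$ preceding $t$. By (\ref{pure}), the map $Q(E)\Om_x\mapsto1_Ew_t[x]$ extends to an isometry $U$ into $L^2(\F_t,\mu_t)$. It takes $Q(E)$, $E\in\F_t$, to multiplication by $1_E$. Let $Z$ be the set where $w_t[z]=0$. For $\psi\in\Hs_t$ put $\phi=U\psi/w_t[z]$ outside $Z$ and $\phi=0$ on $Z$. Comparing images under $U$, we get
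\begin{equation}
\psi=\phi(Q)\Om_z+Q(Z)\psi,\qquad \phi\in L^2(\F_t,P_z),\qquad Q(Z)\Om_z=0 .
\label{split}
\end{equation}
The set $Z\in\F_t$ does not depend on $\psi$.

Consider first an arbitrary medium, which need be neither Gaussian nor stationary. We say that it has a \emph{finite resolution} if, for each path $x$, the vector $\Om_{x_t}$ times a suitable phase factor is continuous in $t$, and differentiable except at finitely many points. This holds whenever $B(t)$ is bounded and strongly continuous. It also holds for (\ref{gauss}) with integrable $S$, because $b(x_t)$ then has the square-integrable derivative $C^{1/2}x(t)e^{i\om t}$.

Let the monitoring be pure, and let $\psi$ be this derivative at a regular point $t$, with the phase factor normalized to 1 there. As a derivative from the left, $\psi$ belongs to $\Hs_t$. Eq.~(\ref{split}) with $z=x_t$ then gives, for \emph{every} $E\in\F$,
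\[
\frac{\dd}{\dd t}P_{x_t}(E)=2\re\la\Om_z|Q(E)|\psi\ra=2\int_E\re\phi\,\dd P_z .
\]
For $E\in\F_t$ the derivative from the right vanishes, by (\ref{diag}). Since $\phi$ is $\F_t$-measurable, $\re\phi=0$ almost everywhere. The derivative therefore vanishes for all $E$. As $x_t=0$ at early times and $x_t=x$ at late times, we conclude that $P_x=P_0$.

Now apply (\ref{split}) with $z=0$ and $\psi=\Om_x$. The last term is absent because $P_x(Z)=P_0(Z)=0$. So $\Om_x=\phi_x(Q)\Om_0$, where $|\phi_x|=1$ and $\phi_x$ is $\F_t$-measurable if $x$ precedes $t$. Let $v$ follow $t$. Eq.~(\ref{causal}) with $y=0$ says that $\phi_x$ is the orthogonal projection of $\phi_{x+v}\phi_v^*$ on $L^2(\F_t,P_0)$. Both functions have norm 1, so they coincide. Thus
\begin{equation}
W[x,y]=\EE\,\phi_x\phi_y^*,\qquad|\phi_x|=1,\qquad\phi_{x+v}=\phi_x\phi_v .
\label{classical}
\end{equation}
A random phase factor that is multiplicative over successive intervals is what we mean by \emph{classical noise}. Conversely, given (\ref{classical}), let $\F_t$ be generated by the $\phi_x$ with $x$ preceding $t$. Then $W_E=\EE\,1_E\phi_x\phi_y^*$ satisfies (\ref{causal}) and (\ref{pure}). This proves the next statement.

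\begin{theorem}\label{t:nogo}
A medium with a finite resolution has a pure monitoring if and only if its influence functional is that of a classical noise. The readout of any such monitoring has a distribution independent of the path.
\end{theorem}

This extends the conclusion of \cite{WG} from one scheme to all schemes and to non-Gaussian media. The exception was known \cite{BPP,Gos}; the theorem shows that it is the only one.

A Gaussian medium whose noise has a white component is not covered by Theorem~\ref{t:nogo}. We now treat all media (\ref{gauss}), for any $n$. Let a pure monitoring be given. Identify the space $K$ of vectors $\phi(Q)\Om_0$ with $L^2(\F,P_0)$, and write
\[
b(u)=J(u)+s(u),\qquad J(u)\in K,\qquad s(u)\perp K .
\]
The part $s$ accounts for readouts, such as counts, that never occur for the zero path.

Let $u$ precede and $v$ follow $t$. Since $b(u)\in\Hs_t$, Eq.~(\ref{split}) with $z=0$ shows that $J(u)$ is $\F_t$-measurable and $s(u)=Q(Z)b(u)$. On the other hand, $P_{\epsilon v}=P_0$ on $\F_t$. Differentiating in $\epsilon$ shows that $\re J(v)$ is orthogonal to $L^2(\F_t,P_0)$. The same equality gives $Q(Z)\Om_{\epsilon v}=0$, and hence $Q(Z)b(v)=0$. Therefore
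\begin{equation}
\re J(v)\perp J(u),\qquad s(v)\perp s(u).
\label{orth}
\end{equation}

Divide the time axis into dyadic cells of length $2^{-N}$, and consider paths that are constant on cells. By (\ref{orth}), the vectors $s(u)$ belonging to different cells span mutually orthogonal finite-dimensional spaces. Choose an orthonormal basis in each. Taking real and imaginary parts of the function $J(u)$ and of the coordinates of $s(u)$, we write
\[
b(u)=m(u)-if(u),
\]
where $m$ and $f$ are linear maps into a real Hilbert space. Define the bilinear forms
\[
k(u,v)=\la m(u)|m(v)\ra,\qquad c(u,v)=\la f(u)|m(v)\ra-(u,\chi v).
\]
The form $k$ is symmetric, and so is $c$, by the imaginary part of (\ref{gram}). By (\ref{orth}) and the causality of $\chi$, both vanish when $u$ lies in an earlier cell than $v$. By symmetry they vanish for any two different cells. Each is therefore given by one real symmetric matrix per cell. The real part of (\ref{gram}) gives $\|f(u)\|^2=(u,Su)-k(u,u)$, so $\|f(u)+m(v)\|^2\ge0$ reads
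\begin{equation}
\big(u,(S-k)u\big)+2\big(u,(\chi+c)v\big)+(v,kv)\ge0 .
\label{form}
\end{equation}
Here $u,v$ are any paths on the grid, and the matrices $k,c$ still depend on the cell.

This dependence can be removed. Take $u,v$ in a single cell. Setting $u=0$, and then $v=0$, gives $0\le k\le\sup\|S\|$. The cross term then bounds $c$, uniformly over the cells because $S$ and $\chi$ are translation invariant. Now average (\ref{form}) over simultaneous translations of $u,v$ by $1,\dots,L$ cells. Along a subsequence $L\to\infty$ the averaged matrices converge, to the same limit in every cell. So (\ref{form}) holds with constant $k,c$.

For each $N$, the constant pairs $(k,c)$ satisfying (\ref{form}) thus form a nonempty compact set. These sets decrease with $N$ and so have a common point. For that pair, the filter
\begin{equation}
M(\om)=\begin{pmatrix}S(\om)-k&\chi(\om)+c\\ \chi(\om)^\dagger+c&k\end{pmatrix}
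\label{M}
\end{equation}
has a nonnegative form on all real dyadic step functions, and hence on the complex ones. Apply it to $\xi\sum_j\alpha_j\theta(t-t_j)$, where $\theta$ is the indicator of $[0,1]$ and $\xi\in\mathbb C^{2n}$. The integrable function $\rho=|\hat\theta|^2\,\xi^\dagger M\xi$ satisfies
\[
\int\rho(\om)\,\Big|\sum_j\alpha_je^{i\om t_j}\Big|^2\dd\om\ge0
\]
for dyadic $t_j$, and by continuity for all $t_j$. By Bochner's theorem $\rho\ge0$. Using a countable dense set of $\xi$, we get $M\ge0$ almost everywhere.

Conversely, let $M\ge0$. Then $\chi+c$ vanishes on the kernel of $k$, and
\[
(\chi+c)\,k^{-1}(\chi^\dagger+c)\le S-k,
\]
with the inverse taken on the range of $k$. So $p=k^{1/2}$ and $g=k^{-1/2}(\chi^\dagger+c)$ satisfy (\ref{pg}), with $G=c$. If $x$ precedes $t$, so do $px$ and $gx$, the latter because $g^\dagger$ is causal. The weight (\ref{w}) is then $\F_t$-measurable, and the monitoring is pure. Written out, the weight is
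\begin{equation}
w[x]=\exp\int\big[x\cdot(k^{1/2}I-iF)-x\cdot(k-ic)x\big]\dd t,
\qquad F=(\chi+c)k^{-1/2}I+\zeta .
\label{local}
\end{equation}
We have obtained a complete criterion.

\begin{theorem}\label{t:pure}
A stationary Gaussian medium has a pure monitoring if and only if there are constant real symmetric matrices $k,c$ for which (\ref{M}) is nonnegative at almost every frequency. For one observable the condition is
\begin{equation}
k\,\big(S(\om)-k\big)\ge|\chi(\om)+c|^2\quad\text{for some }k\ge0,\ c\in\mathbb R .
\label{scalar}
\end{equation}
The monitoring can then be chosen with the weight (\ref{local}), which is local in time.
\end{theorem}

The weight (\ref{local}) corresponds to a Schr\"odinger equation with the random complex Hamiltonian
\[
H+A\cdot F-A\cdot cA+i\big(A\cdot k^{1/2}I-A\cdot kA\big).
\]
It describes a measurement of strength $k$ with ideal resolution, a causal feedback of its record, and a classical noise. Adaptive or counting readouts therefore add nothing to the class of Gaussian media with pure-state trajectories. Inequalities like (\ref{scalar}), and their realization by feedback, are familiar as the decoherence--diffusion trade-off of hybrid classical--quantum dynamics \cite{hybrid}. What is new here is necessity for arbitrary readouts.

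For white noise, $S=S_0$, the criterion is geometrical. The medium exists when the values of $\chi$ lie in the strip $|\im\chi|\le S_0/2$. It has a pure monitoring exactly when they lie in a disc inscribed in that strip, since the best choice is $k=S_0/2$. An example is the friction kernel $\chi=-\gamma/(1-i\om\tau)$ with $0<\gamma\le S_0$, for which $|\chi+\gamma/2|=\gamma/2$. It lies outside the sufficient condition of \cite{MSL}, which forces a real correlation function and hence $\im\chi=0$.

\begin{remark}\label{r:thermal}\rm
No medium in thermal equilibrium satisfies (\ref{scalar}). Indeed, let $2\im\chi=-S\tanh(\beta\om/2)$ with $0<\beta\le\infty$ and $S\ne0$. Then $\chi$ is not a real constant, so (\ref{scalar}) would require $k>0$. It would follow that $S\ge k$ and that $\chi$ is bounded, on the real axis and hence in the upper half-plane. The subtracted dispersion relation would give
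\[
\chi(i\lambda)-\chi(i)=\frac2\pi\int_0^\infty\om\,\im\chi(\om)
\Big[\frac1{\om^2+\lambda^2}-\frac1{\om^2+1}\Big]\dd\om .
\]
Since $\im\chi\le-k/4$ at high frequencies, the right side diverges as $\lambda\to\infty$, a contradiction.
\end{remark}

\section{Real-time readout in the oscillator model}
\label{s:model}

In the model of \cite{KMN,M97} a particle at $\rr$ moves among atoms at the points $\RR_j$. Each atom is a family of oscillators $q_{j\om}$ of mass $m_0$, initially in the ground state, and each oscillator contributes $\gamma_\om q_{j\om}\exp[-(\rr-\RR_j)^2/l^2]$ to the interaction. As in those papers, the atoms are distributed continuously with density $\varrho$. We assume that the spectral weight
\[
\nu(\om)=\varrho\,\Big(\frac{\pi l^2}{2}\Big)^{3/2}\frac{\gamma_\om^2}{4m_0\om}
\]
is nonzero, bounded and integrable.

The interaction is nonlinear in $\rr$, but linear in the profile
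\[
x(\RR,t)=l\,\varphi_{\rr(t)}(\RR),\qquad
\varphi_\rr(\RR)=\Big(\frac2{\pi l^2}\Big)^{3/4}e^{-(\rr-\RR)^2/l^2}.
\]
These profiles satisfy $\int\varphi_\rr\varphi_{\rr'}\,\dd^3R=\exp[-(\rr-\rr')^2/2l^2]$. The interaction equals $\int xB\,\dd^3R$, where $B$ is linear in the oscillator coordinates. From $\la q(t)q(0)\ra=e^{-i\om t}/2m_0\om$ we get
\[
\la B(\RR,t)B(\RR',0)\ra=\delta(\RR-\RR')\,\frac2{l^2}\int_0^\infty\nu(\om)\,e^{-i\om t}\dd\om .
\]
The exact influence functional is therefore (\ref{gauss}), with paths valued in $L^2(\mathbb R^3)$ and with the scalar filters
\begin{equation}
S(\om)=\frac{2\pi}{l^2}\,\nu(|\om|),\qquad
2\im\chi=-S\,\mathrm{sgn}\,\om,\qquad\chi\in H^2 .
\label{model}
\end{equation}
Its modulus is the functional of \cite{M97} before expansion. The phase is omitted there, although $\im\chi$ is as large as positivity permits. By (\ref{Sc}),
\[
S_{\rm c}=S/2,\qquad h_{\rm c}=h/\sqrt2 .
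\]

Since the filters are scalar, the construction (\ref{w}) and the arguments of Section~\ref{s:real} apply componentwise, with $I$ white in space as well as in time. One point needs care. The paths of the particle take values only in the set $\Lambda$ consisting of the profiles $l\varphi_\rr$ and of $0$ (interaction switched off). Our impossibility proofs used linear combinations of paths.

This restriction makes no difference. Let $x=\sum_j\lambda_jx_j$ be a finite combination of $\Lambda$-valued paths. Suppose first that $\lambda$ lies in the simplex $\lambda_j\ge0$, $\sum\lambda_j\le1$. Approximate $x$ by $\Lambda$-valued paths that switch ever more rapidly among the $x_j$ and $0$, spending the fraction $\lambda_j$ of the time on $x_j$. Their Fourier transforms converge pointwise and boundedly. Since $S$ is integrable, the vectors (\ref{coh}) converge up to phases, and the same holds for the paths cut off at $t$.

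Moreover, $\Om_x$ is real analytic in $\lambda$, and an analytic identity valid on the simplex is valid for all $\lambda$. A vector orthogonal to the states of all $\Lambda$-valued paths is thus orthogonal to $\Om_x$. So $\Om_x$ lies in their closed span, and likewise in $\Hs_t$ if $x$ precedes $t$. Eq.~(\ref{rep}) now defines $P_x$. By the same continuity and analyticity, (\ref{diag}) extends to $x$, as does the Gaussian law of any corridor with $p\in L^2$. These are the only properties used in the impossibility parts of Theorems~\ref{t:real} and~\ref{t:pure}.

To compare with (\ref{Mw}), let $\kappa$ be the constant assigned to the model in \cite{M97}, and put $\la x\ra_t=\kappa^{-1/2}(hx)(t)$. This average uses the minimum-phase form-factor in place of the symmetric one. After rescaling the signal, the corridor (\ref{best}) becomes
\begin{equation}
|w_{[a]}[\rr]|\propto\exp\Big[-\frac\kappa2\int\dd t\int\dd^3R\,
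\big(a(\RR,t)-l\,\la\varphi_\rr(\RR)\ra_t\big)^2\Big],
\label{exact}
\end{equation}
with the phase given by (\ref{w}). We apply Theorem~\ref{t:real}, and also Remark~\ref{r:thermal} with $\beta=\infty$ to the paths proportional to one fixed profile. The outcome is as follows.

\begin{theorem}\label{t:model}
If $\int_0^\infty(1+\om^2)^{-1}\ln\nu\,\dd\om>-\infty$, the RPI (\ref{exact}) reproduces the influence functional of the model exactly, phase included, for all paths. Its readout is available in real time, and every realizable corridor with $p\in L^2$ obeys $|p|\le|h|/\sqrt2$. If the integral diverges, no monitoring gives information on the path at any finite time. In neither case has the model a pure monitoring.
\end{theorem}

The integral diverges, for instance, if the atoms have a highest frequency. Note also that $C$ vanishes for $\om<0$ and so, by (H1), has no causal factor. The construction of \cite{D12} thus does not apply to this model. A causal factor of the symmetrized spectrum $S$ turns out to be enough.

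The regime of \cite{M97} is the limit $l\to\infty$ at fixed $S$. For two paths of the particle on a common interval, put $u=x_1-x_2$ and $\Delta\rr=\rr_1-\rr_2$. Then $\int u(\RR,t)u(\RR,t')\,\dd^3R$ tends to $\Delta\rr(t)\cdot\Delta\rr(t')$, and the overlap (\ref{Op}) given by (\ref{exact}) tends to
\[
\exp\Big[-\frac\kappa4\int_{-\infty}^t\la\Delta\rr\ra_{t'}^2\,\dd t'\Big].
\]
This is the overlap of the corridor (\ref{Mw}) with $\kappa/2$ in place of $\kappa$. Since $|g|^2=S/2$, the other half of the decoherence comes from the random phase in (\ref{w}).

\section{Conclusion}

The agreement of two decoherence functionals does not settle what a medium measures. For one observable and a stationary Gaussian medium, the Paley--Wiener condition decides whether anything can be read in real time, and the minimum-phase factor of the noise spectrum gives the exact limit. Dissipation reduces the strength of the best corridor by a factor between 1 and 2. The oscillator model attains the factor 2, and it has an exact real-time RPI form whenever it can be read at all.

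The absence of a Schr\"odinger equation for the conditioned state, argued in \cite{M97} for one corridor, holds for every informative readout with a finite resolution. For stationary Gaussian media, positivity of (\ref{M}) marks exactly where pure-state trajectories exist.

These statements concern readouts that work for every system, and the Gaussian results assume a bounded noise spectrum. A scheme tailored to one Hamiltonian and one initial state is less constrained, and the corresponding question for a single dynamical map \cite{SP} is not settled here.

\end{document}
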